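# Sharp Threshold for Genuine Multipartite Entanglement Induced by a Thermal Acoustic Reservoir

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hot elastic strip can entangle $LC$ resonators coupled to it, but genuine multipartite entanglement (GME) in this system has been demonstrated only for three resonators, and its boundary is unknown. Here we locate that boundary for any number $N$ of resonators. If a certain $N\times N$ matrix is positive for some bipartition, the evolution cannot entangle the two sides. Otherwise, at sufficiently weak coupling, coherent inputs of any nonzero amplitude acquire GME. An explicit bound covers finite coupling. We obtain the width of the GME windows in closed form, find new windows at half periods for even $N$, and derive a critical temperature for a damped strip that grows as $\sqrt N$. We also construct exact $N$-mode cat states in the shortest possible time.

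---

A state has GME if it is not biseparable, that is, not a mixture of states that are each separable across some bipartition (cut). Different terms of the mixture may use different cuts, so entanglement across every cut is not enough. This makes exact noise thresholds for GME difficult to obtain.

A common heat bath can entangle two qubits [1], three qubits [2] and other small registers [3]. Xu and Blencowe showed that an elastic strip periodically entangles two $LC$ resonators at any temperature [4]. Qiu, Lu, He, Wu and Lü solved the $N$-resonator model [5]. For $N=3$ they detected GME numerically with sufficient criteria and optimized a cat state to fidelity above 99.99%. For coherent inputs their GME argument uses purity, so it applies only at isolated revival instants.

Two recent developments come closest to a threshold. First, Yang *et al.* [6] and Shchukin and van Loock [7] proved the conjecture [8] that a *Gaussian* state entangled across every cut has GME. Reference [7] also treats states with nearly Gaussian marginals, without an explicit tolerance. The Kerr-evolved states considered here are not Gaussian. Second, Li, Miki and Chen [9], building on Refs. [10], gave sufficient conditions for white noise to prevent *bipartite* entanglement. They allow correlated noise only for rank-one coupling. A related matrix test for Markovian qubit dephasing appears in Ref. [11].

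Here we prove matching necessary and sufficient conditions for GME in the non-Gaussian, non-Markovian dynamics of Ref. [5]. They hold for all $N$ and coincide at weak coupling. All results are analytical, and the proofs are in the Supplemental Material.

***Model and exact dynamics.*** A strip of length $L$ has modes $\omega_j=j\omega_1$. Resonators of frequency $\Omega$ sit at $x_k=[L-D(N-2k+1)]/2$, and

$$
\hat H/\hbar=\sum_k(\hat n_k+\tfrac12)\Big[\Omega+\sum_j g_{k,j}(\hat b_j+\hat b_j^\dagger)\Big]+\sum_j\omega_j\hat b_j^\dagger\hat b_j. \tag{1}
$$

Here $g_{k,j}=-\omega_1\sqrt{2\lambda/j}\,\sin jy_k$, with $y_k=\pi x_k/L$ and $\lambda$ the dimensionless coupling of Refs. [4,5]. Put $\tau=\omega_1t$, $\sigma=\pi D/L$ and $\Theta=k_BT/\hbar\omega_1$.

For an initially thermal strip, Eq. (2) of Ref. [5] reads, up to local phase rotations,

$$
\rho_{nn'}(t)=e^{i(n^TPn-n'^TPn')}\,e^{-\frac12(n-n')^T\Sigma(n-n')}\,\rho_{nn'}(0). \tag{2}
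$$

Here $n$ and $n'$ are vectors of photon numbers. With $(s_j)_k=\sin jy_k$,

$$
P=2\lambda\sum_{j\ge1}s_js_j^T\,\frac{j\tau-\sin j\tau}{j^3},\qquad
\Sigma=4\lambda\sum_{j\ge1}s_js_j^T\,\frac{1-\cos j\tau}{j^3}\coth\frac{j}{2\Theta}. \tag{3}
$$

Thus a Kerr unitary is followed by local rotations $e^{i\theta\cdot\hat n}$, with Gaussian angles $\theta$ of covariance $\Sigma$. The noise vanishes at the revivals $t_p=2\pi p/\omega_1$.

***Sharp criterion for GME.*** For a cut $A|\bar A$, define the antisymmetric matrix

$$
W_A=\begin{pmatrix}0&B\\-B^T&0\end{pmatrix},\qquad B=2P_{A\bar A}.
$$

To quantify GME we combine the separable weight of Ref. [12] with the relaxation of Ref. [13]. Let $w(\rho)$ be the supremum of $\sum_A\mathrm{Tr}X_A$ over operators $X_A\ge0$ with $\sum_AX_A\le\rho$, each having positive partial transpose (PPT) across its cut. Biseparable states have $w=1$.

Let $\rho[\alpha]$ be the output for the input $|\alpha\rangle^{\otimes N}$, and put $w_\infty=\limsup_{|\alpha|\to\infty}w(\rho[\alpha])$. We show in Sec. S3 B that **$w_\infty<1$ implies GME for every $\alpha\ne0$**.

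**Theorem 1.** Consider any channel of the form (2).

(a) Suppose that for some cut

$$
\Sigma+iW_A\ge0. \tag{4}
$$

Then the channel can be implemented by local operations and classical communication (LOCC) across that cut. No fully separable input acquires GME.

(b) Let $S\ge\Sigma$ be real and positive definite, with $2\times2$ block $S^{(k)}$ on sites $k,k+1$. Define

$$
\nu_k=\frac{\sqrt{\det S^{(k)}}}{2|P_{k,k+1}|},\qquad r_k=\frac{\pi^2\nu_k}{4\max(S_{kk},S_{k+1,k+1})}.
$$

If every $\nu_k<1$, then

$$
w_\infty\le4\sum_{k=1}^{N-1}\exp\Big(-r_k\,\frac{1-\nu_k}{1+\nu_k}\Big). \tag{5}
$$

(c) Fix $P/\lambda$ and $\Sigma/\lambda$. If (4) fails for every cut, then $w_\infty\le Ce^{-C'/\lambda}$ for constants $C,C'>0$.

Condition (4) does not involve $\lambda$. At any given time and temperature, therefore, either no coupling and no separable input yields GME, or every sufficiently weak coupling and every nonzero coherent input does. In the second case the biseparable part of a bright output is exponentially small.

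***Periodic and persistent GME.*** The geometry enters through

$$
\Lambda_k=\sqrt{\frac{x_k(L-x_{k+1})}{LD}},\qquad \Lambda=\min_k\Lambda_k=\Lambda_1,\qquad \Lambda_+=\max_k\Lambda_k .
$$

A chain that fills half of the strip, as in Ref. [5], has $\Lambda^2=(3N-5)/8$.

**Theorem 2.** Let $\tau=2\pi p+\delta$ with $p\ge1$ and $|\delta|\le\sigma_0:=\min(\sigma,2y_1)$. Put $\epsilon=4\pi p\lambda\Lambda_+\ln[4(N-1)]$. Every nonzero coherent input acquires GME if

$$
\Theta\delta^2+|\delta|<2\pi p\Lambda\,\frac{1-\epsilon}{1+\epsilon}. \tag{6}
$$

No fully separable input acquires GME, at any coupling, if

$$
\Theta\delta^2\Big(1-\frac{2|\delta|}{3\sigma_0}\Big)\ge2\pi p\Lambda. \tag{7}
$$

For a hot strip and $\epsilon\to0$ the two conditions meet. The GME window around $t_p$ then has half-width

$$
\boxed{\;\Delta t=\sqrt{\Lambda\,t_p\,\hbar/k_BT}\;} \tag{8}
$$

which depends on neither the coupling nor the amplitude. In this limit the window widens as resonators are added to the half strip.

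As an example, take $N=3$, $\sigma=\pi/4$, $\omega_1=5\times10^4\,\mathrm{s^{-1}}$, $T=10$ mK and $p=1$. Equation (8) gives $0.26\,\mu$s. At $\lambda=0.045$, the device value of Ref. [4], Eq. (6) certifies 30% of this width. At $\lambda=10^{-3}$ the two bounds agree within 3%. For $N=2$, $D=L/2$ and 20 mK, Eq. (8) gives a full width of 260 ns, consistent with the roughly 250 ns found numerically for qubit inputs in Ref. [4].

Full revivals are not necessary for GME.

**Theorem 3.** (a) Let $\tau$ be an odd multiple of $\pi$. For even $N$ and any temperature, nonzero coherent inputs acquire GME at all sufficiently small $\lambda$. For odd $N$ and sufficiently high temperature, no fully separable input does.

(b) Give mode $j$ Ohmic damping at the rate $j^2\omega_1/Q$ (Kelvin–Voigt friction), and define

$$
k_BT_c=\tfrac12\Lambda Q\hbar\omega_1. \tag{9}
$$

For $T>T_c$, no fully separable input has GME at any $\tau>\tau_0$. For $0<T<T_c$, nonzero coherent inputs have GME throughout $\tau_0<\tau<C/\lambda$. The constants $\tau_0$ and $C>0$ do not depend on $\lambda$.

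Photon loss at rate $\kappa$ was treated to first order in Refs. [4,5]. For coherent inputs it can be included exactly, as for a single Kerr mode [14]. One replaces $\alpha$ by $\alpha e^{-\kappa t/2}$ and multiplies Eq. (2) by

$$
\exp\Big\{\kappa|\alpha|^2\sum_k\int_0^t ds\,e^{-\kappa s}\Big[e^{2i(n-n')^T[P(t)-P(t-s)]e_k}-1\Big]\Big\}, \tag{10}
$$

where $e_k$ is the $k$th unit vector. GME then holds whenever the right side of (5), plus $N|\alpha|^2(1-e^{-\kappa t})\sum_ke^{r_k}$, is below one. Any GME certified by (5) thus survives any finite loss for weak enough inputs, although its amount may be small.

***Exact multipartite cat states.*** A single moving mirror can generate multimode cat states [15] through the Kerr effect [16]. On a strip the couplings are unequal, and $N(N+1)/2$ phase conditions must be met with only two parameters, $\sigma$ and $p\lambda$. This is nevertheless possible.

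**Theorem 4.** Let $N\ge3$, $D=L/N$ and $p\lambda=N^2/\pi^2$. At any temperature, the lossless output at $t_p$ is exactly

$$
\frac{e^{i\pi/4}|\alpha\rangle^{\otimes N}+e^{-i\pi/4}|-\alpha\rangle^{\otimes N}}{\sqrt2}, \tag{11}
$$

up to local phase rotations. No spacing $D$ achieves this with smaller $p\lambda$. Moreover, at $\tau=2\pi p+\delta$ with $|\delta|\le\pi/N$,

$$
w_\infty\le4\exp\Big[-\frac1{4\lambda(\Theta\delta^2+|\delta|)}\Big]. \tag{12}
$$

The bound (12) contains no $N$ and needs no weak coupling. For $N=3$, the numerical optimum of Ref. [5] has $p\lambda=2.533\approx25/\pi^2$. Theorem 4 reaches the same state $25/9$ times faster at equal coupling.

***Summary and outlook.*** One matrix inequality per cut decides whether a weakly coupled thermal reservoir creates GME among $N$ resonators. Two questions remain open. At finite coupling there is a gap between (6) and (7). Also, the sufficient conditions use the whole Fock ladder, so they do not cover inputs restricted to $|0\rangle$ and $|1\rangle$. Theorem 1 applies to any Gaussian bath that yields Eq. (2), which makes membranes without exact revivals a natural next case.

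### References

[1] D. Braun, Phys. Rev. Lett. **89**, 277901 (2002).

[2] C. Eltschka, D. Braun and J. Siewert, Phys. Rev. A **89**, 062307 (2014).

[3] C. K. Lee *et al.*, arXiv:1902.08320.

[4] Q. Xu and M. P. Blencowe, Phys. Rev. Lett. **129**, 203604 (2022).

[5] Q.-Y. Qiu, Z.-G. Lu, Q. He, Y. Wu and X.-Y. Lü, arXiv:2406.13577.

[6] Y. Yang *et al.*, arXiv:2609.10984.

[7] E. Shchukin and P. van Loock, arXiv:2609.36336.

[8] O. Leskovjanová *et al.*, arXiv:2605.28404.

[9] A. Li, D. Miki and Y. Chen, arXiv:2605.26215.

[10] D. Kafri and J. M. Taylor, arXiv:1311.4558; L. Diósi and A. Tilloy, Open Syst. Inf. Dyn. **24**(4) (2017).

[11] A. Seif, Y.-X. Wang and A. A. Clerk, Phys. Rev. Lett. **128**, 070402 (2022).

[12] M. Lewenstein and A. Sanpera, Phys. Rev. Lett. **80**, 2261 (1998).

[13] B. Jungnitsch, T. Moroder and O. Gühne, Phys. Rev. Lett. **106**, 190502 (2011).

[14] G. J. Milburn and C. A. Holmes, Phys. Rev. Lett. **56**, 2237 (1986).

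[15] S. Bose, K. Jacobs and P. L. Knight, Phys. Rev. A **56**, 4175 (1997).

[16] B. Yurke and D. Stoler, Phys. Rev. Lett. **57**, 13 (1986).

[17] R. P. Feynman and F. L. Vernon, Ann. Phys. **24**, 118 (1963).

[18] D. Kastler, Commun. Math. Phys. **1**, 14 (1965); G. Loupias and S. Miracle-Sole, *ibid.* **2**, 31 (1966).

---

# Supplemental Material

We call a kernel positive if all its finite principal submatrices are positive semidefinite. Two standard facts are used throughout. Entrywise products and exponentials of positive kernels are positive (Schur). A kernel $\chi(m-m')$ on $\mathbb Z^d$ is positive exactly when $\chi(m)=\int e^{im\cdot\theta}d\mu$ for a finite positive measure $\mu$ on the torus (Herglotz).

## S1. EVOLUTION WITHOUT DISSIPATION

The function $f_l(y)=2\sum_j\sin jy\,\sin jy_l/j^2$ is odd, $2\pi$-periodic and piecewise linear. Its only kinks are at $\pm y_l$ modulo $2\pi$, and its slope drops by $\pi$ at $y_l$. Hence

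$$
G:=2\sum_j\frac{s_js_j^T}{j^2},\qquad G_{kl}=f_l(y_k)=y_k(\pi-y_l)\quad(k\le l).
$$

The slope condition also shows that $\pi G^{-1}$ is the tridiagonal map

$$
(\pi G^{-1}v)_k=\frac{v_k-v_{k-1}}{y_k-y_{k-1}}-\frac{v_{k+1}-v_k}{y_{k+1}-y_k},
$$

with $y_0=0$, $y_{N+1}=\pi$ and $v_0=v_{N+1}=0$. Its absolute row sums are at most $4/\sigma_0$, so $I\le4G/(\pi\sigma_0)$.

For $|\delta|\le\sigma_0$, the only kink of $f_l$ that can lie strictly between $y_k-\delta$ and $y_k+\delta$ is $y_k$ itself, when $k=l$. Evaluating $\frac12[f_l(y_k+\delta)+f_l(y_k-\delta)]$ gives

$$
2\sum_js_js_j^T\frac{\cos j\delta}{j^2}=G-\frac\pi2|\delta|I. \tag{S1}
$$

Integrating once, we find at $\tau=2\pi p+\delta$

$$
2P_{kl}=4\pi p\lambda\,G_{kl}\qquad(k\ne l). \tag{S2}
$$

At $\delta=0$ this also holds for $k=l$.

Integrating (S1) twice and using $\coth x\ge1/x$ gives $\Sigma\ge2\lambda\Theta\delta^2(G-\pi|\delta|I/6)$. Conversely, $\coth x\le1+1/x$ gives $(1-\cos j\delta)\coth(j/2\Theta)/j\le\Theta\delta^2+|\delta|$. Therefore

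$$
2\lambda\Theta\delta^2\Big(1-\frac{2|\delta|}{3\sigma_0}\Big)G\;\le\;\Sigma\;\le\;2\lambda(\Theta\delta^2+|\delta|)\,G. \tag{S3}
$$

## S2. DISSIPATIVE EVOLUTION

### A. Photon loss

Expand the zero-temperature loss master equation in photon jumps. A jump acts on ket and bra together, so their number difference $\Delta=n-n'$ is constant. For number histories $n(u),n'(u)$, the influence functional of the strip [17] is

$$
\exp\Big\{-\tfrac12\Delta^T\Sigma\Delta+i\Delta^T\!\int_0^tdu\,\dot P(t-u)\,[n(u)+n'(u)]\Big\}.
$$

Fix the final numbers $n,n'$. A photon lost from mode $k$ at time $s$ adds $2e_k$ to $n(u)+n'(u)$ for $u<s$. It thus contributes the phase $2\Delta^T[P(t)-P(t-s)]e_k$.

For a coherent input, the jump matrix elements cancel the extra factorials in the initial amplitudes. Each lost photon then has weight $\kappa|\alpha|^2e^{-\kappa s}ds$, and the surviving photons give the factor $e^{-\kappa t\sum_k(n_k+n_k')/2}$. Summing over unordered jump records gives Eq. (10).

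Equation (10) is the characteristic function of an additional, independent random rotation. That rotation is nonzero with probability at most $\ell=N|\alpha|^2(1-e^{-\kappa t})$.

### B. Phonon damping

Let the strip and its damping bath start in joint thermal equilibrium. Equation (2) still holds, with

$$
P=\int_0^\infty\! d\xi\,\mathcal J\,\frac{\xi\tau-\sin\xi\tau}{\xi^2},\qquad
\Sigma=2\int_0^\infty\! d\xi\,\mathcal J\,\frac{1-\cos\xi\tau}{\xi^2}\coth\frac\xi{2\Theta}.
$$

The spectral density is that of damped oscillators,

$$
\mathcal J(\xi)=\frac{4\lambda}\pi\sum_js_js_j^T\,\frac{\xi j^2/Q}{(j^2-\xi^2)^2+\xi^2j^4/Q^2}.
$$

It satisfies the static sum rule $\int_0^\infty\mathcal J\,d\xi/\xi=\lambda G$, and $\mathcal J/\xi\to2\lambda G/(\pi Q)$ as $\xi\to0$. Apply dominated convergence to $P$. For $\Sigma$, use that $(1-\cos\xi\tau)/(\tau\xi^2)$ has mass $\pi/2$ and concentrates at zero. The result is

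$$
\frac{2P}{\lambda\tau}\to2G,\qquad\frac\Sigma{\lambda\tau}\to\frac{4\Theta}QG\qquad(\tau\to\infty). \tag{S4}
$$

## S3. DETECTION AND EXCLUSION OF GME

### A. Proof of Theorem 1(a)

Write $n=(a,b)$ across the cut, and $\Delta=n-n'$. Up to unitaries on each side, the multiplier in (2) is $K_1K_2$, where

$$
K_1=e^{-\frac14\Delta^T\Sigma\Delta+\frac i2(a+a')^TB(b-b')},\qquad
K_2=e^{-\frac14\Delta^T\Sigma\Delta+\frac i2(a-a')^TB(b+b')}.
$$

With $f(n)=\exp(-\frac14n^T\Sigma n+\frac i2a^TBb)$,

$$
K_1=f(n)\overline{f(n')}\,\exp\big[\tfrac12n^T(\Sigma-iW_A)n'\big].
$$

The complex conjugate of (4) makes $K_1$ a positive kernel on $\mathbb Z^N$. It depends on $b,b'$ only through $b-b'$. Herglotz's theorem and polarization then give

$$
K_1=\int e^{i\phi\cdot(b-b')}\,dM_{aa'}(\phi),
$$

where $M$ takes values in positive kernels and $\int dM_{aa}=1$.

Entrywise multiplication by $dM(\phi)$ is a measurement on $A$ with outcome $\phi$. The remaining factor is the rotation $e^{i\phi\cdot\hat n}$ on $\bar A$. So $K_1$ is an LOCC channel. The same argument with the sides exchanged applies to $K_2$. ∎

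### B. From states to measures on the torus

Let $c_n$ be the Fock amplitudes of $|\alpha\rangle^{\otimes N}$. Let $\mu$ be any fixed law of the angles $\theta$, with characteristic function $\chi$.

Suppose $\rho[\alpha]$ is biseparable for one $\alpha\ne0$. Then $\rho[\alpha]=\sum_AX_A$ with each $X_A$ positive and PPT. This remains true for limits of biseparable states, by taking entrywise limits along a subsequence. Replacing the amplitudes $c_n$ by those of another $\alpha'$ is a local diagonal congruence, so it yields such a decomposition of $\rho[\alpha']$. Hence $w_\infty=1$. This proves that $w_\infty<1$ implies GME for all $\alpha\neq0$.

Additional random local rotations cannot decrease $w$. In upper bounds on $w_\infty$ we may therefore replace $\Sigma$ by any $S\ge\Sigma$.

**Lemma 1.** There are positive measures $\mu_A$, one for each cut, with $\sum_A\mu_A\le\mu$ and combined mass $w_\infty$. Their characteristic functions $\chi_A$ make the kernels

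$$
\chi_A(m-m')\,e^{im^TW_Am'}\qquad(m,m'\in\mathbb Z^N) \tag{S5}
$$

positive.

*Proof.* Choose a sequence $|\alpha|\to\infty$ and admissible operators with $\sum_A\mathrm{Tr}X_A\to w_\infty$. Define kernels $Y_A$ by

$$
(X_A)_{nn'}=c_n\bar c_{n'}\,e^{i(n^TPn-n'^TPn')}\,Y_A(n,n'),
$$

and set them to zero when a photon number is negative. They are positive, and on the physical lattice their sum is dominated by $\chi(n-n')$. Hence $|Y_A|\le1$. Along a subsequence, all the limits

$$
\chi_A(m)=\lim\sum_n|c_n|^2\,Y_A(n+m,n)
$$

exist, and $\sum_A\chi_A(0)=w_\infty$.

A fixed shift changes a Poisson distribution of growing mean by $o(1)$ in total variation. Therefore

$$
\sum_n|c_n|^2\,Y_A(n+m,n+m')\to\chi_A(m-m'). \tag{S6}
$$

So each $\chi_A$ is positive definite. The same argument for $\rho-\sum_AX_A$ shows that $\chi-\sum_A\chi_A$ is positive definite. Herglotz's theorem gives the measures $\mu_A$ and the bound $\sum_A\mu_A\le\mu$.

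After a diagonal congruence, the PPT property of $X_A$ says that

$$
e^{i(a'^TBb-a^TBb')}\,Y_A\big((a',b),(a,b')\big)
$$

is a positive kernel in $(a,b)$ and $(a',b')$. Substitute $a=n_A-m_A$ and $b=n_{\bar A}+m_{\bar A}$, and likewise with $m'$ for the primed variables. The phase becomes $m^TW_Am'+\varphi_n(m)-\varphi_n(m')$ with $\varphi_n$ real, and the last two terms can be removed by congruence. The two arguments of $Y_A$ differ by $m-m'$. Averaging over $n$ with (S6) proves (S5). ∎

### C. A two-angle inequality

The next lemma is the key step. The positivity in its hypothesis is of the type studied in Refs. [18]. Husimi derivatives of a dominated operator are also used, for Gaussian states, in Ref. [7].

**Lemma 2.** Let $\mu_0$ be a positive measure of mass $q$ on the two-torus. Suppose it is dominated by the wrapped centered Gaussian law of covariance $V>0$, and that

$$
\chi_0(m-m')\,e^{ib(m_1m_2'-m_2m_1')}
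$$

is a positive kernel for a real number $b$. If $\nu=\sqrt{\det V}/|b|<1$, then

$$
q\le4\exp\Big(-r\,\frac{1-\nu}{1+\nu}\Big),\qquad r=\frac{\pi^2\nu}{4\max_iV_{ii}}.
$$

*Proof.* Put $\Gamma=V/\nu$, so that $\det\Gamma=b^2$. There is then a real-linear map $z:\mathbb R^2\to\mathbb C$ with

$$
|z(m)|^2=m^T\Gamma m,\qquad \mathrm{Im}\big[\overline{z(m)}\,z(m')\big]=-b(m_1m_2'-m_2m_1').
$$

Let $\hat D$ be the displacement operator of an auxiliary mode $\hat a$, and $\psi$ a vector. The vectors $\hat D(-z(m))\psi$ have Gram matrix

$$
e^{-ib(m_1m_2'-m_2m_1')}\,\langle\psi|\hat D(z(m-m'))|\psi\rangle.
$$

Multiplying entrywise by the kernel in the hypothesis cancels the phases. So $\chi_0(m)\langle\psi|\hat D(z(m))|\psi\rangle$ is positive definite. Whenever it is absolutely summable, it follows that

$$
\sum_m\chi_0(m)\,\langle\psi|\hat D(z(m))|\psi\rangle\ge0. \tag{S7}
$$

For a coherent state $|\zeta\rangle$, define

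$$
F(\zeta)=\sum_m\chi_0(m)\langle\zeta|\hat D(z(m))|\zeta\rangle=\sum_m\chi_0(m)\,e^{-m^T\Gamma m/2}\,e^{-im\cdot\theta}.
$$

Here $\theta$ is fixed by $m\cdot\theta=-2\,\mathrm{Im}[z(m)\bar\zeta]$, which implies $\theta^T\Gamma^{-1}\theta=4|\zeta|^2$. Thus $F/(2\pi)^2$ is the density of $\mu_0$ convolved with a Gaussian of covariance $\Gamma$. This smoothed measure still has mass $q$.

The Gaussian factor permits termwise differentiation. The derivative $\partial_\zeta\partial_{\bar\zeta}(e^{|\zeta|^2}F)$ equals the sum (S7) with $\psi=\hat a^\dagger e^{\zeta\hat a^\dagger}|0\rangle$. Hence $e^{|\zeta|^2}F$ is subharmonic, and its mean $h(u)$ over the circle $|\zeta|^2=u$ is nondecreasing in $u$.

Since $\theta_i^2\le4|\zeta|^2\Gamma_{ii}$, the disk $|\zeta|^2<r$ lies inside one cell of the torus. Within it, the smoothed mass of a ring is proportional to $\int h(u)e^{-u}du$.

The claim is trivial if $r\le\ln2$. Otherwise put $r_0=r-\ln2$, and let $o$ be the smoothed mass outside the disk $|\zeta|^2<r_0$. By monotonicity of $h$, the mass inside that disk is at most

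$$
\frac{1-e^{-r_0}}{e^{-r_0}-e^{-r}}\,o=(e^r-2)\,o.
$$

So $q\le e^ro$.

The smoothed measure is dominated by the wrapped Gaussian of covariance $V+\Gamma=(1+\nu)\Gamma$. Hence $o$ is at most the unwrapped tail probability,

$$
o\le e^{-2r_0/(1+\nu)}\le4e^{-2r/(1+\nu)}.
$$

Combining the last two bounds proves the lemma. ∎

With the loss noise of Sec. S2 A, the bound on $o$ increases by at most $\ell$. The bound on $q$ therefore increases by at most $e^r\ell$.

### D. Proof of Theorem 1(b) and 1(c)

(b) We reduce to a connected set of pairs, as Ref. [7] does for Gaussian marginals. Label each cut so that $1\in A$, and assign it to the first $k$ with $k+1\notin A$. Add the measures $\mu_A$ assigned to $k$, and take their marginal on $(\theta_k,\theta_{k+1})$.

Restricting (S5) to vectors supported on these two sites gives the hypothesis of Lemma 2, with $V=S^{(k)}$ and $b=2P_{k,k+1}$. Summing over $k$ gives (5). The statement after Eq. (10) follows in the same way, with the law of the loss noise held fixed in Lemma 1.

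(c) If (4) fails for every cut, it still fails for $S=\Sigma+\eta\lambda I$ with $\eta>0$ small. For each cut there is then a vector $u+iv$ with

$$
u^TSu+v^TSv<2\,u^TW_Av.
$$

This inequality is strict and homogeneous. We can thus choose $u,v$ to be integer vectors that do not depend on $\lambda$. They are linearly independent because $u^TW_Av\neq0$.

Apply Lemma 2 to the image of $\mu_A$ under $\theta\mapsto(u\cdot\theta,v\cdot\theta)$, with $b=u^TW_Av$. We have $\sqrt{\det V}\le\frac12\mathrm{Tr}V<b$. Moreover, $\nu$ is independent of $\lambda$, and $r\propto1/\lambda$. Summing over the finitely many cuts proves the claim. ∎

### E. Proof of Theorems 2 and 3

First suppose that $2P_{kl}=JG_{kl}$ for $k\ne l$, with $J>0$, and that the noise matrix is $\beta G$. Direct calculation gives $\det G^{(k)}=\pi\sigma G_{k,k+1}$ and $\Lambda_k^2=G_{k,k+1}/(\pi\sigma)$. Since $G_{kk}\le\pi^2/4$,

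$$
\nu_k=\frac\beta{J\Lambda_k},\qquad r_k\ge\frac1{J\Lambda_k}. \tag{S8}
$$

The sequence $\Lambda_k^2$ is concave and mirror symmetric, so its minimum is at $k=1$.

Now take $A=\{1\}$, $f=y_1e_1$ and $g=(0,\pi-y_2,\dots,\pi-y_N)^T$. Then $W_A=J(fg^T-gf^T)$, and $Ge_i=(\pi-y_i)f+y_ig$ for $i=1,2$. It follows that

$$
W_A=\frac J{\pi\sigma}\,G\,(e_1e_2^T-e_2e_1^T)\,G.
$$

The nonzero eigenvalues of $iG^{-1/2}W_AG^{-1/2}$ are therefore $\pm J\sqrt{\det G^{(1)}}/(\pi\sigma)=\pm J\Lambda$. Hence

$$
\beta G+iW_{\{1\}}\ge0\iff\beta\ge J\Lambda, \tag{S9}
$$

and the matrix is positive definite when $\beta>J\Lambda$.

*Theorem 2.* By (S2), $J=4\pi p\lambda$. The lower bound in (S3), together with (S9) and Theorem 1(a), proves (7).

For (6), take $S=\beta G$ with $\beta=2\lambda(\Theta\delta^2+|\delta|)$, or with arbitrarily small $\beta>0$ if $\delta=0$. Put $\nu=\beta/(J\Lambda)$. Equations (5) and (S8) give

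$$
w_\infty\le4(N-1)\exp\Big[-\frac{1-\nu}{1+\nu}\,\frac1{J\Lambda_+}\Big].
$$

This is below one when $\nu<(1-\epsilon)/(1+\epsilon)$, which is (6). ∎

*Theorem 3(a).* At odd multiples of $\pi$ we have $P=\lambda\tau G$, and only odd $j$ contribute to $\Sigma$. These $s_j$ are symmetric under the reflection $k\mapsto\bar k=N+1-k$. Thus $\Sigma v=0$ for every real antisymmetric $v$, and (4) would force $W_Av=0$.

Let $N$ be even. If the cut separates some $k$ from $\bar k$, then $v=e_k-e_{\bar k}$ has $|(W_Av)_k|=2P_{k\bar k}>0$. Otherwise, choose $k\in A$ and $l\notin A$ in the left half, and take $v=e_l-e_{\bar l}$. Then $(W_Av)_k$ is a nonzero multiple of

$$
G_{kl}-G_{k\bar l}=\min(y_k,y_l)\,[\pi-2\max(y_k,y_l)]>0.
$$

So (4) fails for every cut, and Theorem 1(c) applies.

Let $N$ be odd, and let $A$ be the central site. Then $W_A$ is supported on the symmetric subspace. The $s_j$ with odd $j$ span that subspace, because $G>0$ and those with even $j$ are antisymmetric. On it, $\Sigma\ge C\lambda\Theta I$ for some $C>0$. So (4) holds for large $\Theta$.

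*Theorem 3(b).* By (S4), the limiting ratio is $\beta/J=2\Theta/Q$, which equals $\Lambda$ at $T=T_c$. Above $T_c$, the matrix $(\Sigma+iW_{\{1\}})/(\lambda\tau)$ has a positive definite limit by (S9), so Theorem 1(a) applies at late times.

Below $T_c$, take $S=\Sigma$. Each $\nu_k$ tends to a limit below one, and each $\lambda\tau r_k$ tends to a positive limit. Neither quantity depends on $\lambda$. So (5) is below one when $\tau$ is large and $\lambda\tau$ is small. ∎

## S4. EXACT CAT STATES IN THE CHAIN

### A. Construction

For $D=L/N$ we have $y_k=(2k-1)\pi/2N$. With $p\lambda=N^2/\pi^2$, at the revival

$$
P_{kl}=\frac\pi2(2k-1)(2N-2l+1)\qquad(k\le l).
$$

Every entry is an odd multiple of $\pi/2$. Hence $e^{in^TPn}=i^{(\sum_kn_k)^2}$, up to factors $(-1)^{n_k}$ that are local rotations. The identity $i^{M^2}=[e^{i\pi/4}+(-1)^Me^{-i\pi/4}]/\sqrt2$ then gives (11).

### B. Minimal time

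Suppose some spacing gives (11) at $t_p$, up to local rotations, with $\alpha\neq0$. Second differences of the phases $n^TPn$ show that every $M_{kl}=2P_{kl}/\pi$ is an odd integer. Put $h=y_1/\sigma$ and $\eta=4p\lambda\sigma^2$. Then

$$
M_{kl}=\eta\,(h+k-1)(h+N-l)\qquad(k\le l).
$$

So $\eta h^2=M_{1N}$ is odd, while $\eta h=M_{2N}-M_{1N}$ and $\eta=M_{2,N-1}-2M_{2N}+M_{1N}$ are even. Since $(\eta h)^2=\eta M_{1N}$, the positive integer $\eta$ is divisible by 4. Using $\pi=\sigma(2h+N-1)$,

$$
2\pi\sqrt{p\lambda}=2\sqrt{M_{1N}}+(N-1)\sqrt\eta\ \ge\ 2N.
$$

This proves $p\lambda\ge N^2/\pi^2$.

### C. Robustness

By (S2), for $|\delta|\le\sigma_0=\pi/N$ every off-diagonal $2P_{kl}$ remains an odd multiple of $\pi$. Replace $\Sigma$ by its upper bound $\beta G$ from (S3), and take the measures of Lemma 1.

For a given cut choose $k\in A$ and $l\notin A$. On these two sites, (S5) says that $\chi_A(m)(-1)^{m_km_l}$ is positive definite. Now

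$$
2(-1)^{m_km_l}=1+(-1)^{m_k}+(-1)^{m_l}-(-1)^{m_k+m_l},
$$

and each sign factor translates the measure by $\pi$. So the $\mu_A$-mass of the square $|\theta_k|,|\theta_l|<\pi/2$ is at most the combined mass of its three translates. Summing over cuts,

$$
w_\infty\le2\Pr\big(\max_k|\theta_k|\ge\pi/2\big).
$$

Finally, $\beta G$ is the covariance of $\theta_k=\pi\sqrt\beta\,\mathcal B(x_k/L)$, where $\mathcal B$ is a standard Brownian bridge. The reflection principle gives $\Pr(\sup|\mathcal B|\ge x)\le2e^{-2x^2}$. Taking $x=1/(2\sqrt\beta)$ yields $w_\infty\le4e^{-1/(2\beta)}$, which is (12). This completes the proof of Theorem 4. ∎
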